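\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\F}[2]{\mathcal{F}_{#1\text{-}#2}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

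\title{Rationality of moduli spaces of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45, Secondary 14J10, 14E08, 14L30}
\keywords{Fano threefold, moduli space, rationality}

\begin{abstract}
We show that all $105$ families of smooth complex Fano threefolds have
stably rational moduli spaces, and that at least $96$ of these spaces are
rational. The latter include the moduli spaces of Gushel--Mukai threefolds
and of prime Fano threefolds of genus $9$ and $10$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Iskovskikh, Mori and Mukai (\cite{I-P}, \cite{M-M}),
smooth Fano threefolds form $105$ deformation families.
Let $\F{\rho}{n}$ be the moduli space of the $n$-th family of Picard number
$\rho$, numbered as in \cite{Ar} and considered up to birational equivalence.
The classification shows that these spaces are unirational.
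As far as we know, their rationality has been available only when the
dimension is small, or when they coincide with a space studied for other
reasons, such as a moduli space of curves of low genus.
Here we go through the whole list.

\begin{theorem}\label{main}
$(1)$ The moduli space of every family of smooth Fano threefolds is stably
rational.

$(2)$ It is rational, with the possible exception of the nine families
\begin{center}
\textup{1-1, \ 1-2, \ 1-3, \ 1-6, \ 1-7, \ 1-12, \ 1-13, \ 2-6, \ 2-12.}
\end{center}
\end{theorem}

In particular we obtain rationality for Gushel--Mukai threefolds (1-5),
for prime Fano threefolds of genus $9$ and $10$ (1-8 and 1-9),
and for all families of Picard number $\geq3$.
We do not decide whether the nine exceptional spaces are rational.
Three of them are birational to the moduli spaces of genus $7$ curves,
of quartic surfaces and of cubic threefolds, for which this is a
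long-standing question.

The model for such statements is the family of genus $12$, whose moduli
space is birational to $\M_3$ by Mukai \cite{Mu2} and hence rational by
Katsylo \cite{Ka5}. The cases of this kind are listed in
\S\ref{ssec:classical}.
Recently R\'ios Ortiz \cite{RO} proved stable rationality of $\M_g$ for
$g\leq10$, which gives Theorem \ref{main} (1) for the family 1-6.
Several of our spaces have also been described in the study of K-moduli
(see e.g.\ \cite{C-T}, \cite{DJKQ}, \cite{EJP}, \cite{L-Z}).
When the general member of a family is K-polystable, Theorem \ref{main}
applies to the corresponding component of the K-moduli space.

Each $\F{\rho}{n}$ is birational to a quotient $Y/G$, where $Y$
parametrizes the equations of Mukai's models or the centers of the
Mori--Mukai blow-ups. When $G$ has a large unipotent radical, a normal form
often reduces the problem to binary forms or to a monomial action.
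Some of these easier cases are probably familiar to experts.
When $G$ is reductive, we look for a covariant whose fibers are cut out by
linear conditions, so that $Y/G$ becomes the product of a stably rational
variety and a large affine space. For genus $9$ and $10$ we use covariants
that are linear in the Pl\"ucker coordinates, and both problems
lead to the same $6$-dimensional representation of a torus normalizer.

The ground field is $\C$.
In \S\ref{sec:moduli} we set up the problem and dispose of the known cases.
The tools are collected in \S\ref{sec:technique}.
Theorem \ref{main} (2) is proved in \S\ref{sec:one} -- \S\ref{sec:three},
arranged by Picard number, and the nine remaining families are treated in
\S\ref{sec:stable}.

\medskip

\textbf{Notation.}
We write $\sim$ for birational equivalence and $Y/G$ for a variety with
function field $\C(Y)^G$.
We denote by $V_d$ the space of binary forms of degree $d$, and put
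$V_{d,e}=V_d\boxtimes V_e$.
The space of forms of degree $d$ in a set of variables $x$ is $S^d(x)$.
The Grassmannian of $k$-dimensional subspaces of $V$ is $G(k,V)$, and $\E$
is its universal subbundle.

\section{Moduli of Fano threefolds}\label{sec:moduli}

\subsection{Birational models}\label{ssec:model}

The members of one family form a smooth irreducible algebraic stack of
finite type. A dense open substack is a gerbe over a variety, whose points
are isomorphism classes of threefolds. This variety is our $\F{\rho}{n}$.
Suppose that an irreducible $G$-variety $Y$ parametrizes the general
members, and that two general points give isomorphic threefolds exactly
when they lie in one orbit. Then $\F{\rho}{n}\sim Y/G$.

We take such presentations from the classification
(\cite{I-P}, \cite{M-M}, \cite{Ar}).
For prime Fano threefolds of genus $\geq6$, the embedding in Mukai's
variety is unique up to automorphisms of the latter
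(\cite{B-K-M}, Theorem 1.1).
For $\rho\geq2$, an isomorphism of threefolds permutes their contractions,
which are listed in \cite{Mat}. The contractions we use are singled out by
their types and targets, up to permutations that we always include in $G$.

The dimension of $\F{\rho}{n}$ is $h^1(T_X)$ for a general member $X$.
By the tables in \cite{B-F-T} and \cite{C-P-S}, it is at least $3$ exactly
for the $47$ families
\begin{equation}\label{eqn:list}
\begin{gathered}
\text{1-1},\dots,\text{1-14},\qquad
\text{2-1},\dots,\text{2-20},\qquad
\text{3-1},\dots,\text{3-9},\\
\text{4-1},\quad\text{8-1},\quad\text{9-1},\quad\text{10-1}.
\end{gathered}
\end{equation}
The constructions of the other $58$ families depend only on choices of
points, linear subspaces and members of linear systems. Their moduli spaces
are thus unirational of dimension $\leq2$, hence rational.

\subsection{Classical cases}\label{ssec:classical}

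Fifteen of the families \eqref{eqn:list} lead at once to known spaces.
Below, $Y_5$ is the quintic del Pezzo threefold, for which
$\aut(Y_5)=\PGL_2$ and $H^0(\sheaf(1))=V_6$, and $\Sigma_d$ is a del Pezzo
surface of degree $d$. An entry ``$C\subset Y$'' stands for the blow-up of
$Y$ along $C$.

\begin{center}
\small
\begin{tabular}{c|l|l}
family & data & moduli space \\ \hline
1-10 & prime of genus $12$ & $\M_3$ \cite{Mu2} \\
1-14 & two quadrics in $\proj^5$ & $\M_2$ \\
2-9 & septic of genus $5$ $\subset\proj^3$ & $\M_{5,1}$ \\
2-14 & elliptic quintic $\subset Y_5$ & $G(2,V_6)/\PGL_2$ \\
2-15 & sextic of genus $4$ $\subset\proj^3$ & $\M_4$ \\
2-18 & $(2,2)$ branch divisor in $\proj^1\times\proj^2$
 & $\mathcal{R}_3$ \cite[\S6.2]{Do2} \\
2-19 & quintic of genus $2$ $\subset\proj^3$
 & $\proj V_{2,3}/(\SL_2\times\SL_2)$ \\
2-20 & twisted cubic $\subset Y_5$ & $G(2,V_4)/\PGL_2$ \cite{San} \\
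3-5 & $(5,2)$ curve $\subset\proj^1\times\proj^2$ & $G(2,V_5)/\PGL_2$ \\
3-8 & $(4,2)$ curve $\subset\proj^1\times\proj^2$ & $G(2,V_4)/\PGL_2$ \\
3-9 & a plane quartic & $\M_3$ \\
4-1 & $(1,1,1,1)$ divisor in $(\proj^1)^4$ & $\proj(1,3,4,6)$ \cite{C-D} \\
8-1 & $\proj^1\times\Sigma_3$ & $\proj(1,2,3,4,5)$ \cite[\S9.4]{Do2} \\
9-1 & $\proj^1\times\Sigma_2$ & $\M_3$ \\
10-1 & $\proj^1\times\Sigma_1$ & $(V_4\oplus V_6)/\GL_2$
\end{tabular}
\end{center}

In 2-9 the curve is embedded by $|K-p|$. In 3-5 and 3-8 it is the graph of
a map of degree $5$ or $4$ from a conic to $\proj^1$.

The spaces $\M_2$, $\M_3$, $\M_4$, $\M_5$ and $\M_{5,1}$ are rational by
\cite{Ig}, \cite{Ka5}, \cite{SB}, \cite{Ka3} and \cite{C-F}.
So are the Prym moduli space $\mathcal{R}_3$ (\cite{Ka4}, \cite{Do1}) and
the quotient of $\proj V_{2,3}$ (\cite{Ma1}).
The apolar ideal of a general binary form of degree $2n-2$ is generated by
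a general pencil of forms of degree $n$, so $G(2,V_n)\sim\proj V_{2n-2}$
equivariantly. The remaining entries are therefore rational by
Theorem \ref{KB} (2) below.

\section{Techniques for rationality}\label{sec:technique}

\subsection{Standard methods}\label{ssec:standard}

A general reference is \cite{Bo}.

\emph{Slice method.}
Let $Y$ be an irreducible $G$-variety, and let $Z$ be the fiber over the
base point of an equivariant morphism from an invariant open set of $Y$ to
$G/H$. Then $Y/G\sim Z/H$. The fiber has pure dimension
$\dim Y-\dim G/H$, and $H$ permutes its components transitively.
Thus an irreducible $H$-stable subvariety of $Z$ of that dimension is dense.
Similarly, if $G=RH$ with $R$ normal, and an irreducible $H$-stable
subvariety $Z$ meets the general $R$-orbit exactly once, then $Y/G\sim Z/H$.

\emph{No-name lemma.}
Let $G$ act generically freely on $Y$, and let $Y'\to Y$ be an equivariant
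affine bundle, or a projective or Grassmann bundle attached to a
$G$-linearized vector bundle. Then $Y'/G$ is birational to the product of
$Y/G$ and the fiber. Equivariant linear projections between projective
spaces or bundles are birationally affine bundles.
A bundle linearized for a central extension of $G$ is $G$-linearized when
the kernel acts trivially; we often arrange this by a twist.

\begin{theorem}\label{KB}
Let $V$ be a finite-dimensional representation of $G$.

$(1)$ \textup{(Miyata \cite{Mi})} If $G$ is connected and solvable, then
$\proj V/G$ is rational.

$(2)$ \textup{(Katsylo, Bogomolov \cite{Ka1}, \cite{Ka2}, \cite{B-K})}
If $G=\SL_2\times\C^{\times}$, then $V/G$ is rational.
\end{theorem}

The next two lemmas are also standard.

\begin{lemma}\label{flag}
Let $G$ be a connected group with Borel subgroup $B$, such that the derived
group of a Levi subgroup is a product of groups $\SL_n$.
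Let $V\to V'$ be a surjection of representations whose kernel has dimension
$\geq\dim G/B$. If $G$ acts generically freely on $\proj V'$, then
$\proj V/G$ is rational.
\end{lemma}

\begin{proof}
Every $G$-torsor is Zariski locally trivial, so
$(\proj V'/G)\times(G/B)\sim\proj V'/B$. This is rational by Miyata's
theorem. Now apply the no-name lemma to $\proj V\dashrightarrow\proj V'$.
\end{proof}

\begin{lemma}\label{index two}
If $H$ has a diagonalizable subgroup $D$ of index $2$, then $V/H$ is
rational for every representation $V$.
\end{lemma}

\begin{proof}
There is a basis of $D$-eigenvectors which $H$ permutes up to scalars.
So $V/D$ is birational to a torus, on which $H/D$ acts by a monomial
involution. Every $\Z/2$-lattice is a sum of trivial, sign and regular
lattices. Hence the involution is a product of maps $x\mapsto\pm x$,
$x\mapsto c/x$ and $(x,y)\mapsto(y,x)$. Each of these is birationally linear,
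and a linear involution has rational quotient.
\end{proof}

\subsection{The hexagonal representation}\label{ssec:hexagon}

Let $O=\C^6$ have coordinates $x_1,x_2,x_3,\xi_1,\xi_2,\xi_3$.
Let $N_0\subset\GL(O)$ be generated by the torus
\begin{equation*}
T_0:\ (x_i,\xi_i)\mapsto(t_ix_i,\,t_i^{-1}\xi_i),\qquad t_1t_2t_3=1,
\end{equation*}
the permutations of the indices, and the exchange $x\leftrightarrow\xi$.
This group contains no nontrivial scalar, so we may also view it inside
$\PGL(O)$.

\begin{lemma}\label{hexagon}
The group $N_0$ acts generically freely on $\proj O$ and on $G(2,O)$.
Both $\proj O/N_0$ and $\proj^1\times(G(2,O)/N_0)$ are rational.
\end{lemma}

\begin{proof}
The torus $T_0$ acts generically freely on $\proj O$, and
\begin{equation*}
\bigl([x_1\xi_1:x_2\xi_2:x_3\xi_3],\ [x_1x_2x_3:\xi_1\xi_2\xi_3]\bigr)
\end{equation*}
gives $\proj O/T_0\sim\proj^2\times\proj^1$.
The two factors of $N_0/T_0=\Sy_3\times\Z/2$ act separately and faithfully on
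the two factors of this product. This proves the claims on $\proj O$.

For $G(2,O)$ we use two observations of Ma (\cite{Ma2}, Lemmas 4.3 and 4.1).
First, a group $G$ acting generically freely on $\proj^n$ does so on the
Grassmannian of $a$-planes if $a<n-\dim G$. Here $1<5-2$.
Second, the variety of pointed lines in $\proj O$ is a $\proj^1$-bundle over
$G(2,O)$ and a $\proj^4$-bundle over $\proj O$. The no-name lemma gives
$\proj^1\times(G(2,O)/N_0)\sim\proj^4\times(\proj O/N_0)$.
\end{proof}

\section{The case of Picard number one}\label{sec:one}

\subsection{The case of genus $5$}\label{ssec:g5}

The members of 1-4 are intersections of three quadrics in $\proj^6$.
The first step below is Shepherd-Barron's $2$-form trick
(see \cite{Bo}, \S2.2.1).

\begin{proposition}
The space $\F{1}{4}$ is rational.
\end{proposition}

\begin{proof}
Given symmetric $7\times7$ matrices $Q_1,Q_2,Q_3$, consider the equations
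$Q_iu_j=Q_ju_i$ for $u=(u_1,u_2,u_3)\in\C^3\otimes\C^7$. They are
$\GL_3\times\GL_7$-equivariant. Take $Q_1=1$ and $Q_2$ diagonal with distinct
entries. The equations become
\begin{equation*}
u_2=Q_2u_1,\qquad u_3=Q_3u_1,\qquad [Q_2,Q_3]u_1=0.
\end{equation*}
The off-diagonal entries of $Q_3$ make $[Q_2,Q_3]$ an arbitrary skew
matrix, so its kernel is spanned by a general vector $u_1$. The diagonal
entries then make $u_3$ arbitrary. Thus for a general net the solution
$[u]$ is unique and has rank $3$.

We apply the slice method. Use coordinates $x_1,x_2,x_3,y_1,\dots,y_4$ with
$u_i=\partial/\partial x_i$. The equations now say that
$Q_i=\partial F/\partial x_i$ for a cubic form $F$, unique modulo $S^3(y)$.
Hence $\F{1}{4}$ is birational to the quotient of
$\proj(S^3(x,y)/S^3(y))$ by the stabilizer of $\{y=0\}$ in $\PGL_7$.

For general $F$, the map $\C^7\to S^2(x)$, $v\mapsto\partial_vF|_{y=0}$, has
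a $1$-dimensional kernel not contained in $\{y=0\}$. We slice again, making
this kernel the last coordinate axis. Write $z$ for $y_4$, and $y$ for
$(y_1,y_2,y_3)$. We obtain $\F{1}{4}\sim\proj V/G$, where $V$ consists of the
classes with no monomial $zx_ix_j$, and $G$ is the group of substitutions
\begin{equation*}
x\mapsto ax+by,\qquad y\mapsto dy,\qquad z\mapsto z+e(y).
\end{equation*}
Its Levi subgroup is $\GL_3\times\GL_3$, so $\dim G/B=6$.
The monomials $x_iy_jy_k$ span a subrepresentation of dimension $18$. The
quotient $V'$ consists of the forms
\begin{equation*}
c(x)+\textstyle\sum_ky_kq_k(x)+z\,m(x,y)+z^2\ell(x)
\end{equation*}
with $m$ bilinear. By Lemma \ref{flag} it remains to check generic freeness
on $\proj V'$.

Let $(a,b,d,e)$ fix a general point. Then $a$ preserves a general plane
cubic and a general line, so it is a scalar $\alpha$, and the form is
multiplied by $\alpha^3=\alpha$. The $q_k$ and the partial derivatives of
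$c$ form a basis of $S^2(x)$, which forces $b=0$ and $d=\alpha$. Finally
$\alpha m+2\ell e=m$. As $m$ has rank $3$, we get $\alpha=1$ and $e=0$.
\end{proof}

\subsection{The case of genus $6$}\label{ssec:g6}

A general member of 1-5 is a quadric section of the fourfold
$W=G(2,5)\cap\proj^7$, so that $\F{1}{5}\sim|\sheaf_W(2)|/\aut(W)$.
Recall that $W$ is the image of $\proj^4$ under the quadrics through a
twisted cubic. In other words, it is the closure of the image of
\begin{equation*}
V_3\to\proj^7,\qquad p\mapsto[1:p:q_1(p):q_2(p):q_3(p)],
\end{equation*}
where the $q_i$ are the coefficients of the Hessian of $p$.
The group $\aut(W)$ is connected of dimension $8$
(\cite{P-V}, \cite[\S3]{D-I-M}). It is therefore generated by $\SL_2$ and
the dilations and translations of $V_3$.

\begin{proposition}
The space $\F{1}{5}$ is rational.
\end{proposition}

\begin{proof}
A section of $\sheaf_W(2)$ is a polynomial $f_4+f_3+f_2+f_1+f_0$ on $V_3$.
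Here $f_4$ lies in $S^2\langle q_i\rangle=V_4\oplus V_0$, and $f_3$ lies in
the cubic part $V_5\oplus V_3$ of the ideal $(q_1,q_2,q_3)$. The other terms
are arbitrary. Translation by $a$ fixes $f_4$ and adds $\partial_af_4$ to
$f_3$. If $f_4$ is the discriminant, which spans $V_0$, then
$a\mapsto\partial_af_4$ is an isomorphism onto the summand $V_3$.
So its composite with the projection to $V_3$ is bijective for general
$f_4$. A general polynomial thus has a unique translate with $f_3\in V_5$.
After normalizing $f_0=1$, we find
\begin{equation*}
\F{1}{5}\sim(V_4\oplus V_0\oplus V_5\oplus S^2V_3\oplus V_3)/
(\SL_2\times\C^{\times}),
\end{equation*}
and Theorem \ref{KB} (2) applies.
\end{proof}

\subsection{The case of genus $9$}\label{ssec:g9}

Let $W$ now be the $14$-dimensional symplectic representation
$\wedge^3_0\C^6$ of $\Sp_6$. The members of 1-8 are codimension $3$ linear
sections of the Lagrangian Grassmannian in $\proj W$, so
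$\F{1}{8}\sim G(3,W)/\PSp_6$.

Let $S$ be the space of symmetric $3\times3$ matrices.
The group $\PSp_6$ has an open orbit in $\proj W$ (\cite{S-K}). The
stabilizer of a point $[v]$ of this orbit is $H=\SL_3\rtimes\Z/2$, where the
involution exchanges two transverse Lagrangians. Under $\SL_3$ we have
$W=\C\oplus S\oplus S^{\vee}\oplus\C$. Hence $v^{\perp}/v\simeq S\oplus S$,
and $H$ acts on the associated projective space by
\begin{equation*}
(x,\xi)\mapsto(gx\,{}^tg,\ {}^tg^{-1}\xi g^{-1}),\qquad
(x,\xi)\mapsto(\xi,x).
\end{equation*}

\begin{proposition}
The space $\F{1}{8}$ is rational.
\end{proposition}

\begin{proof}
On a general $3$-dimensional subspace of $W$, the symplectic form has a
$1$-dimensional kernel, and this is a general point of $\proj W$.
The slice method gives $\F{1}{8}\sim G(2,S\oplus S)/H$.

To a plane $U$ with basis $(x,\xi),(x',\xi')$ we attach the matrix
\begin{equation*}
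m=x\xi'-x'\xi,
\end{equation*}
which is well defined up to a scalar. The group $\SL_3$ acts on $m$ by
conjugation, and the involution sends $m$ to $-{}^tm$.
Let $N\subset H$ be the normalizer of the diagonal torus. Let $Z$ be the set
of planes for which $m$ is diagonal with distinct entries. Provided that $Z$
is not empty, it is the fiber of an equivariant rational map to $H/N$. It
then has dimension $20-6=14$, and $\F{1}{8}\sim Z/N$.

The pairs with zero diagonal form a direct summand of $S\oplus S$ under $N$.
We identify it with $O$ by $x_i=x_{jk}$ and $\xi_i=\xi_{jk}$, where
$\{i,j,k\}=\{1,2,3\}$. This identifies $N$ with $N_0$.
Fix a general plane $U_0\subset O$. A plane projecting isomorphically onto
$U_0$ is given by six linear forms $x_{ii},\xi_{ii}\in U_0^{\vee}$.
Viewing all matrix entries as elements of $U_0^{\vee}$, we have
\begin{equation*}
m_{ij}=x_{ii}\wedge\xi_{ij}+x_{ij}\wedge\xi_{jj}+x_{ik}\wedge\xi_{kj}.
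\end{equation*}
These expressions are affine-linear in the six unknown forms.
Since $\xi_{ij}$ and $\xi_{ik}$ are independent on $U_0$, the equations
$m_{ij}=m_{ik}=0$ determine $x_{ii}$ uniquely for any choice of
$\xi_{11},\xi_{22},\xi_{33}$. So the solutions form an $N$-equivariant affine
bundle of rank $6$ over an open set of $G(2,O)$.

When all $\xi_{ii}$ vanish, we have
$m_{ii}=x_{ij}\wedge\xi_{ij}+x_{ik}\wedge\xi_{ik}$, and these three entries
are distinct for general $U_0$. Thus an open set of our affine bundle lies
in $Z$. It has dimension $14$, so it is dense in $Z$.
By the no-name lemma, $\F{1}{8}\sim\C^6\times(G(2,O)/N_0)$. This is rational
by Lemma \ref{hexagon}.
\end{proof}

\subsection{The case of genus $10$}\label{ssec:g10}

The members of 1-9 are codimension $2$ linear sections of the adjoint
variety in $\proj\fg_2$. The members of 3-7 are blow-ups of the adjoint
variety in $\proj\fsl_3$ along such a section. We treat the two families
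together.

\begin{proposition}\label{Lie}
Let $\fg$ be $\fg_2$ or $\fsl_3$, and $G=\aut(\fg)$. Then $G$ acts
generically freely on $G(2,\fg)$, with rational quotient.
Hence $\F{1}{9}$ and $\F{3}{7}$ are rational.
\end{proposition}

\begin{proof}
Let $\ft\subset\fsl_3\subset\fg$ be the diagonal Cartan subalgebra, and
$N\subset G$ its normalizer. Let $Z$ be the set of planes $U$ such that
$[U,U]$ is spanned by a regular element of $\ft$. If not empty, $Z$ is the
fiber of the map to $G/N$ that sends $U$ to the centralizer of $[U,U]$.
It then has dimension $\dim\fg-2$.

We claim that a general $y\in\ft^{\perp}$ is regular semisimple, and that
$\ft\cap[y,\fg]$ is a line spanned by a regular element.
For regular semisimple $y$ with centralizer $\fz(y)$, we have
$[y,\fg]=\fz(y)^{\perp}$. The projection $\fz(y)\to\ft$ kills $y$, so it has
rank $\leq1$. The claim is therefore an open condition. It holds for a
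general $y\in\fsl_3$ with zero diagonal. Indeed, the eigenvalues of $y$ are
distinct and nonzero, so $y$ is regular in $\fg$. Moreover $\fz(y)$ contains
the traceless part of $y^2$, whose diagonal is a general element of $\ft$.

Thus $L_y=\{x\in\fg\mid[y,x]\in\ft\}$ has dimension $3$. The planes $U$ with
$y\in U\subset L_y$ form a $\proj^1$-bundle $Z'$, with fibers
$\proj(L_y/\C y)$, over an open set of $\proj\ft^{\perp}$. All of them except
$\fz(y)$ belong to $Z$. As $L_y\not\subset\ft^{\perp}$, a general such $U$
determines $\C y=U\cap\ft^{\perp}$. So $Z'\dashrightarrow Z$ is generically
injective. Since $\dim Z'=\dim\fg-2$, it is birational, and
$G(2,\fg)/G\sim Z'/N$.

Now project $\ft^{\perp}$ to the sum of the six short root spaces.
For $\fg_2$ this sum is $\C^3\oplus(\C^3)^{\vee}$, and $N$ is generated by the
monomial matrices in $\SL_3$ and an involution exchanging the summands.
For $\fsl_3$ it is all of $\ft^{\perp}$, and we use the coordinates
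$x_i=y_{jk}$, $\xi_i=y_{kj}$ with $(i,j,k)$ in cyclic order.
In both cases the sum is identified with $O$ so that $N$ maps isomorphically
onto $N_0\subset\PGL(O)$. We conclude by Lemma \ref{hexagon} and the no-name
lemma for $Z'\to\proj\ft^{\perp}\dashrightarrow\proj O$.
\end{proof}

\subsection{The case of double Veronese cones}

A member of 1-11 has an equation $w^2=z^3+f_4(x)z+f_6(x)$ in
$\proj(1,1,1,2,3)$, where $(f_4,f_6)$ is unique up to $\GL_3$.
A member of 2-1 is given by the additional choice of a point of $\proj^2$.

\begin{proposition}
The spaces $\F{1}{11}$ and $\F{2}{1}$ are rational.
\end{proposition}

\begin{proof}
Modulo scalar matrices, the pairs $(f_4,f_6)$ form birationally a
$\C^{\times}$-bundle over $\proj S^4(x)\times\proj S^6(x)$.
The group $\PGL_3$ acts linearly on $S^6(x)$ and generically freely on
$\proj S^4(x)$. Hence $\F{1}{11}\sim\M_3\times\proj^{28}$.
Since $4$ is prime to $3$, a twist of the trivial bundle $\C^3$ on
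$\proj S^4(x)$ is $\PGL_3$-linearized. Hence
$\F{2}{1}\sim\F{1}{11}\times\proj^2$.
\end{proof}

\section{The case of Picard number two}\label{sec:two}

\subsection{The families 2-2 and 2-4}

We use apolarity, in the manner of the double bundle method of \cite{B-K}.
The members of 2-2 are double covers of $\proj^1\times\proj^2$ branched in
bidegree $(2,4)$.

\begin{proposition}
The space $\F{2}{2}$ is rational.
\end{proposition}

\begin{proof}
Let $A=\C^3$ and $G=\PGL_2\times\PGL(A)$, so that
$\F{2}{2}\sim\proj(V_2\otimes S^4A^{\vee})/G$.
Contraction with a triple of quartics is a map
$S^3A\to V_2\otimes A^{\vee}$, from dimension $10$ to dimension $9$.
If each quartic is a sum of three general fourth powers, the kernel is
spanned by the cubic through nine general points. So the kernel defines a
dominant rational map to $\proj S^3A$. Its fiber over $[c]$ is open in
$\proj(V_2\otimes K_c)$, where $K_c=(cA)^{\perp}$ has dimension $12$.

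A general $c$ is coprime to its Hessian $h$, so $cA\cap hA=0$. Thus
contraction with $h$ maps $K_c$ onto $A^{\vee}$. This makes our space
birationally an affine bundle over
\begin{equation*}
Y=\proj(V_2\otimes A^{\vee})\times\proj S^3A.
\end{equation*}
The first factor has an open orbit with stabilizer $\PGL_2$, which acts on
the second factor as on $\proj(V_6\oplus V_2)$. Therefore $G$ acts generically
freely on $Y$, and $Y/G$ is rational by Theorem \ref{KB} (2).
The no-name lemma finishes the proof.
\end{proof}

The members of 2-4 are blow-ups of $\proj^3$ along the base curve of a
pencil of cubic surfaces.

\begin{proposition}
The space $\F{2}{4}$ is rational.
\end{proposition}

\begin{proof}
Let $A=\C^4$, so that $\F{2}{4}\sim G(2,S^3A^{\vee})/\PGL_4$.
Suppose that two cubics are each a sum of four general cubes. The quadrics in
$S^2A$ apolar to both are those through eight general points. Hence a general
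pencil of cubics is apolar to exactly one pencil $P$ of quadrics, and $P$ is
general. The fiber over $P$ is open in $G(2,K_P)$, where
$K_P=(PA)^{\perp}$ has dimension $12$.

By the slice method we may assume that $P$ lies in the space $D$ of
diagonal quadrics, and replace $\PGL_4$ by the normalizer $N$ of the diagonal
torus $T$. Then $K_P$ contains the span $K$ of the four squarefree cubic
monomials. Projection onto $K$ along the other monomials makes the slice
birationally an affine bundle of rank $16$ over
\begin{equation*}
Y=G(2,K)\times G(2,D).
\end{equation*}
As $N$-varieties $G(2,K)\simeq G(2,A)$. Here $T$ acts generically freely, and
the quotient is the line of cross-ratios. So the stabilizer in $N$ of a
general point is finite and meets $T$ trivially. It acts faithfully on
$G(2,D)$, because the kernel of $N$ on $G(2,D)$ lies in $T$.
Thus $N$ acts generically freely on $Y$, and
$\F{2}{4}\sim\C^{16}\times(Y/N)$.

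We show that $\C^8\times(Y/N)$ is rational. Let $\E$ refer to $G(2,K)$.
The generator of the center of $\SL_4$ acts by $-1$ on both $D$ and
$\det\E$. So the rank $4$ bundle $(P\otimes\det\E)^{\oplus2}$ on $Y$ is
$N$-linearized. Its total space is birational to the rank $8$ bundle
$(D\otimes\det\E)^{\oplus2}$ on $G(2,K)$. Multiply both by the permutation
representation $\C^4$ of $N/T=\Sy_4$. As $N$ acts generically freely on
$G(2,K)\times\C^4$, we get
\begin{equation*}
\C^8\times(Y/N)\sim\C^8\times\bigl((\proj^1\times\C^4)/\Sy_4\bigr).
\end{equation*}
The action on cross-ratios comes from the $2$-dimensional irreducible
representation of $\Sy_4$. Hence the last quotient is birational to
$\proj^1\times(\C^4/\Sy_4)$.
\end{proof}

\subsection{The families 2-3, 2-8, 2-11 and 2-16}

\begin{proposition}
The spaces $\F{2}{3}$, $\F{2}{8}$, $\F{2}{11}$ and $\F{2}{16}$ are rational.
\end{proposition}

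\begin{proof}
In each case we reduce to a representation of $\SL_2\times\C^{\times}$, so
that Theorem \ref{KB} (2) applies.

(2-3) The data are a quartic surface and a line $\{y_1=y_2=0\}$. Write the
quartic as $f(x)+y_1g_1(x)+y_2g_2(x)+\cdots$. In general
$\partial_1f,\partial_2f,g_1,g_2$ form a basis of $V_3$. For fixed $f$, the
normal subgroup of substitutions $(x,y)\mapsto(x+by,dy)$ permutes such pairs
$(g_1,g_2)$ simply transitively. Let $h$ be the Hessian of $f$. The example
$f=x_1^4+x_2^4$ shows that $(\partial_1h,\partial_2h)$ is such a pair for
general $f$. So we normalize $g_i=\partial_ih$. This condition is preserved
by $(x,y)\mapsto(t\gamma x,t^5\gamma y)$ for
$(\gamma,t)\in\SL_2\times\C^{\times}$. Together with the normal subgroup,
these substitutions generate the stabilizer of the line in $\GL_4$.
They act linearly on the space
$V_4\oplus(V_2\otimes V_2)\oplus(V_1\otimes V_3)\oplus V_4$
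of the remaining coefficients.

(2-8) The datum is a quartic surface $z^2q(x)+zf_3(x)+f_4(x)$ with a node.
Fix the conic $q$. A unique substitution $z\mapsto z+\ell(x)$ makes $f_3$
harmonic. We are left with $\SO_3\times\C^{\times}$ acting on
$V_6\oplus S^4V_2$.

(2-11) The data are a cubic threefold and a line $\{y=0\}$ on it. In suitable
coordinates the cubic is
\begin{equation*}
y_0x_1^2+y_1x_1x_2+y_2x_2^2+x_1r_1(y)+x_2r_2(y)+c(y).
\end{equation*}
The projective stabilizer of the sum of the first three terms is generated by
$\SL_2\times\C^{\times}$ and the translations $x_i\mapsto x_i+b_i(y)$.
A translation adds $(2y_0b_1+y_1b_2,\ y_1b_1+2y_2b_2)$ to
\begin{equation*}
(r_1,r_2)\in V_1\otimes S^2V_2=V_5\oplus V_3\oplus V_1.
\end{equation*}
This linear function of $b$ is injective, so its image is $V_3\oplus V_1$.
We are left with $V_5\oplus S^3V_2$.

(2-16) The data are a pencil of quadrics in $\proj^5$ and a conic in its base
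locus. One quadric $Q$ of the pencil contains the plane $\{y=0\}$ of the
conic. We may assume that the pencil is spanned by $Q={}^txy$ and
${}^txx+{}^txmy+r(y)$, where the $3\times3$ matrix $m$ is traceless.
The remaining freedom consists of $\SO_3\times\C^{\times}$ and the
translations $x\mapsto x+by$ with $b$ skew. These add $2b$ to $m$, so exactly
one of them makes $m$ symmetric. We are left with $V_4\oplus S^2V_2$.
\end{proof}

\subsection{The families 2-5 and 2-13}

For a smooth plane cubic $c$, let $J(c)$ be its net of polar conics.
By duality in the Jacobian ring, $S^2(x)/J(c)$ is dual to $S^1(x)$ up to a
$1$-dimensional factor.

\begin{proposition}
The spaces $\F{2}{5}$ and $\F{2}{13}$ are rational.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{flag}.

(2-5) The data are a cubic threefold and a plane $\{y_1=y_2=0\}$. The
stabilizer of the plane in $\PGL_5$ is isomorphic to the group $G$ of
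substitutions $(x,y)\mapsto(ax+by,dy)$ with $\det a=\det d$. We have
$\dim G/B=4$. Let $V=S^3(x,y)$, and let $V'$ be its quotient by the
$13$-dimensional space of cubics in the ideal $(y_1,y_2)^2$.
Suppose that $(a,b,d)$ fixes a general point $[c+y_1q_1+y_2q_2]$ of
$\proj V'$. The finite group $\aut(\proj^2,c)$ acts faithfully on
$\proj(S^2(x)/J(c))$, and $a$ preserves the general line spanned there by
$q_1,q_2$. So $a$ is a scalar. As $q_1,q_2$ are independent modulo $J(c)$, the
whole substitution is a scalar, hence trivial in $G$.

(2-13) The data are a quadric $Q\subset\proj^4$ and a sextic $C\subset Q$ of
genus $2$. The lines spanned by the canonical divisors of $C$ sweep out a
cubic scroll. Conversely, a general quadric cuts such a curve on a fixed
smooth cubic scroll $\Sigma$. Let $G=\aut(\Sigma)=\C^2\rtimes\GL_2$ and
$V=H^0(\sheaf_{\proj^4}(2))$. Then $\proj V/G\dashrightarrow\F{2}{13}$ is
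generically injective. Both sides have dimension $8$, so it is birational.

The restriction $V\to V'=H^0(\sheaf_{\Sigma}(2))$ has a $3$-dimensional
kernel, and $\dim G/B=1$. The stabilizer of a general $C\in\proj V'$ embeds
in $\aut(C,\sheaf_C(1))$. Hence $\proj V'/G$ has dimension $5$, and
$(C,\sheaf_C(1))$ is a general genus $2$ curve with a general line bundle of
degree $6$. Such a pair has no nontrivial automorphism.
\end{proof}

\subsection{The families 2-7 and 2-10}

\begin{proposition}
We have $\F{2}{7}\sim\M_5\times\proj^2$ and
$\F{2}{10}\sim\M_2\times G(2,6)$. Both spaces are rational.
\end{proposition}

\begin{proof}
A member of 2-7 is given by a canonical curve of genus $5$ and a quadric
through it, that is, by a point of $\proj\E$ over $G(3,S^2\C^5)$. The group
$\PGL_5$ acts generically freely on the base, and $\E\otimes(\det\E)^3$ is
$\PGL_5$-linearized. So the no-name lemma applies.

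A member of 2-10 is given by a pencil of quadrics and a pencil of hyperplanes
in $\proj^5$. Diagonalizing the former, we get
$\F{2}{10}\sim(G(2,D)\times G(2,6))/N$. Here $D$ is the space of diagonal
quadrics and $N\subset\PGL_6$ is the monomial group. The group $N$ acts
generically freely on $G(2,6)$, and the quotient is the moduli space of six
unordered points on $\proj^1$. The bundle $D\otimes(\det\E)^{-1}$ on $G(2,6)$
is $N$-linearized, so the no-name lemma applies again.
\end{proof}

\subsection{The family 2-17}

Here we blow up a quadric threefold $Q$ along an elliptic quintic.
Let $\mathcal{S}$ be the spinor bundle on $Q$, with $c_1=-1$, and put
$R=H^0(\mathcal{S}^{\vee}(1))$. This is the $16$-dimensional kernel of the
Clifford multiplication $\Hom(\C^5,\C^4)\to\C^4$.
A general element of $R$ vanishes on an elliptic quintic. By Serre's
construction and the simplicity of $\mathcal{S}$, the curve determines the
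section up to a scalar. Since $\dim\F{2}{17}=5$, we get
$\F{2}{17}\sim\proj R/\Sp_4$.

\begin{proposition}
The space $\F{2}{17}$ is rational.
\end{proposition}

\begin{proof}
Let $v\in\C^5$ be non-isotropic. The stabilizer of $[v]$ in $\Sp_4$ is
$(\SL_2\times\SL_2)\rtimes\Z/2$. The elements of $R$ that kill $v$ form the
subspace $V_{2,1}\oplus V_{1,2}$, and they act on $v^{\perp}=V_{1,1}$ by
contraction. The element
$(x_1^2y_1+x_2^2y_2,\ x_1y_2^2+x_2y_1^2)$ is injective on $v^{\perp}$.
So the kernel of a general element of $R$ is a non-isotropic line, and we may
slice to $\proj(V_{2,1}\oplus V_{1,2})$.

A general element of $V_{2,1}$ spans a pencil of quadrics in $x$, which
contains exactly two squares. The same holds for $V_{1,2}$ and $y$. Slicing
again, we arrive at the space $\proj^7$ of pairs
\begin{gather*}
ax_1^2y_1+a'x_2^2y_2+bx_1^2y_2+b'x_2^2y_1,\\
cy_1^2x_1+c'y_2^2x_2+dy_1^2x_2+d'y_2^2x_1.
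\end{gather*}
The group is now generated by the diagonal torus $T$, the exchange $s$ of $x$
and $y$, and $w:(x_1,x_2)\mapsto(x_2,-x_1)$. Its quotient $\Gamma$ by $T$ is
dihedral of order $8$. The element $w$ acts by
\begin{equation*}
(a,a',b,b',c,c',d,d')\mapsto(b',b,a',a,-d,d',c,-c').
\end{equation*}

Put $A=aa'$, $B=bb'$, $C=cc'$, $D=dd'$ and
\begin{equation*}
\sigma=\frac{ab'c'd'}{a'b},\quad \sigma'=\frac{a'bcd}{ab'},\quad
\tau=\frac{cd'a'b'}{c'd},\quad \tau'=\frac{c'dab}{cd'}.
\end{equation*}
These are $T$-invariant of degree $2$. Modulo $A,B,C,D$, the exponents of
$\sigma$ and $\tau$ in $(a,b,c,d)$ are $(2,-2,-1,-1)$ and $(-1,-1,2,-2)$.
These span a primitive sublattice, so our monomials generate all invariant
Laurent monomials. Therefore $\proj^7/T$ is birational to the fivefold
\begin{equation*}
\sigma\sigma'=CD,\qquad\tau\tau'=AB.
\end{equation*}
Project each of the two quadric cones from its line $\C(1,1,1,1)$. This gives
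$\proj^7/T\sim\proj^5$, with coordinates
\begin{align*}
e_1&=\sigma-\sigma', & e_2&=C-D, & e_3&=\sigma+\sigma'-C-D,\\
f_1&=\tau-\tau', & f_2&=A-B, & f_3&=\tau+\tau'-A-B.
\end{align*}
Here $s$ exchanges $e_i$ and $f_i$, while $w$ multiplies
$(e_1,e_2,e_3,f_1,f_2,f_3)$ by $(-1,1,-1,-1,-1,1)$. So $\Gamma$ acts
linearly, and it acts faithfully on the plane with coordinates
$[e_3:f_3:e_1+f_1]$. By the no-name lemma,
$\F{2}{17}\sim\C^3\times(\proj^2/\Gamma)$, which is rational.
\end{proof}

\section{The case of Picard number three}\label{sec:three}

\subsection{The family 3-1}

These threefolds are double covers of $(\proj^1)^3$ branched in tridegree
$(2,2,2)$. The permutations of the three factors have to be respected at
each step.

\begin{proposition}
The space $\F{3}{1}$ is rational.
\end{proposition}

\begin{proof}
Embed each $\proj^1$ as a conic in a plane $\proj A_i$. The branch divisor is
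then given by a trilinear form $t\in W=A_1^{\vee}\otimes A_2^{\vee}\otimes
A_3^{\vee}$. Letting the conics vary, we obtain
\begin{equation*}
\F{3}{1}\sim\Bigl(\proj W\times\prod_i\proj S^2A_i^{\vee}\Bigr)/G,\qquad
G=(\PGL_3)^3\rtimes\Sy_3.
\end{equation*}
A general $t$ defines a smooth determinantal cubic $c_i$ in each
$\proj A_i$. Projection from $J(c_i)$ is a map
$\proj S^2A_i^{\vee}\dashrightarrow\proj A_i$. So our space is birationally
an equivariant affine bundle of rank $9$ over
$Y=\proj W\times\prod_i\proj A_i$.
The stabilizer of $[t]$ is finite, since it permutes the $c_i$, and it acts
faithfully on $\prod_i\proj A_i$. Thus $G$ acts generically freely on $Y$,
and $\F{3}{1}\sim\C^9\times(Y/G)$.

We show that $\C^6\times(Y/G)$ is rational. This is birational to the quotient
of the bundle $\bigoplus_iT_{\proj A_i}$ on $Y$. As $G$ is transitive on
triples of nonzero tangent vectors, it is birational to $\proj W/H$. Here, in
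suitable coordinates $(z_i,s_i,u_i)$ on $A_i$, the group $H$ is generated by
$\Sy_3$ and the substitutions
\begin{equation*}
z_i\mapsto z_i+\beta_is_i+\gamma_iu_i,\qquad
s_i\mapsto s_i+\delta_iu_i,\qquad u_i\mapsto\alpha_iu_i.
\end{equation*}
Normalize the coefficient of $z_1z_2z_3$ to $1$. There is a unique choice of
the $\beta_i,\gamma_i$ that removes the six monomials with exactly two factors
$z$. The subgroup $H'$ given by $\beta=\gamma=0$ acts linearly on the other
$20$ coefficients.

For $\{i,j,k\}=\{1,2,3\}$, let $a_k$ be the coefficient of $s_is_jz_k$ and
$b_{ik}$ that of $u_is_jz_k$. The identity component of $H'$ fixes $a_k$ and
sends $b_{ik}$ to $\alpha_ib_{ik}+\delta_ia_k$. For general $a$, it acts
simply transitively on an open set of the $b$'s. Hence $H'$ acts generically
freely on the quotient representation with coordinates $(a,b)$, with quotient
birational to $\C^3/\Sy_3$. We conclude by the no-name lemma.
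\end{proof}

\subsection{The families 3-2, 3-4 and 3-6}

\begin{proposition}
The spaces $\F{3}{2}$, $\F{3}{4}$ and $\F{3}{6}$ are rational.
\end{proposition}

\begin{proof}
In each case we give a normal form. It determines the variables up to
rescaling and the simultaneous exchange of the indices $0$ and $1$.
The substitutions of this kind that preserve the fixed terms act linearly on
the free term, so Lemma \ref{index two} applies.

(3-2) The threefold is a conic bundle over $\proj^1\times\proj^1$, defined in
a fixed $\proj^2$-bundle by an equation
\begin{equation*}
C(t;u_0,u_1)+w(u_0B_0+u_1B_1)+w^2A.
\end{equation*}
Here $C$ is linear in $t$ and quadratic in $u$, while $B_i$ and $A$ have
bidegree $(1,2)$ and $(2,3)$ in the coordinates $(s,t)$ of the base.
We may change $s$, $t$, $u$, $w$ linearly, and add to $u_i$ the product of $w$
and a form of bidegree $(1,1)$.
First make $C=t_0u_0^2+t_1u_1^2$. A unique translation of $u_i$ removes from
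$B_i$ all terms divisible by $t_i$. A change of $s$ then gives
\begin{equation*}
t_0u_0^2+t_1u_1^2+w(u_0s_0t_1^2+u_1s_1t_0^2)+w^2A(s,t).
\end{equation*}

(3-4) The data are a divisor of bidegree $(2,2)$ in $\proj^1\times\proj^2$ and
a point $\{x_0=x_1=0\}$ of $\proj^2$. Write the equation as
$z^2a(t)+z(x_0b_0(t)+x_1b_1(t))+c(t,x)$. Make $a=t_0t_1$. In general
$a,b_0,b_1$ form a basis of $V_2$. So a unique substitution
$(x,z)\mapsto(gx,z+\ell(x))$ gives
\begin{equation*}
z^2t_0t_1+z(x_0t_0^2+x_1t_1^2)+c(t,x).
\end{equation*}

(3-6) The data are a pencil of quadrics in $\proj^3$ and a line
$\{y_0=y_1=0\}$. We may assume that the pencil restricts to
$\langle x_0^2,x_1^2\rangle$ on the line. After completing the two squares and
changing $y$, it is spanned by
\begin{equation*}
x_0^2+x_1y_0+r_0(y),\qquad x_1^2+x_0y_1+r_1(y). \qedhere
\end{equation*}
\end{proof}

\subsection{The family 3-3}

These threefolds are divisors of tridegree $(1,1,2)$ in
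$\proj^1\times\proj^1\times\proj^2$.

\begin{proposition}
The space $\F{3}{3}$ is rational.
\end{proposition}

\begin{proof}
A general equation is an injection $\C^2\otimes\C^2\to S^2(x)$. Its image $E$
is apolar to a general pencil of dual conics. So $E$ is spanned by the squares
of four linear forms, which are unique up to order and scalars. Such
subspaces form one $\PGL_3$-orbit. The stabilizer is $\Sy_4$, acting on $E$ by
permutations. Modulo $\aut(\proj^1\times\proj^1)$, an isomorphism
$\proj(\C^2\otimes\C^2)\to\proj E$ is the same as a smooth quadric in
$\proj E$. Hence $\F{3}{3}\sim\proj(S^2E^{\vee})/\Sy_4$. The standard
$3$-dimensional representation is a quotient of $S^2E^{\vee}$, so the no-name
lemma gives $\F{3}{3}\sim\C^7\times(\proj^2/\Sy_4)$.
\end{proof}

We have now treated all the families \eqref{eqn:list} other than the nine
exceptions. This proves Theorem \ref{main} (2).

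\section{The remaining nine families}\label{sec:stable}

It remains to prove Theorem \ref{main} (1) for the exceptions.
For 1-6 we have $\F{1}{6}\sim G(7,16)/\mathrm{Spin}_{10}\sim\M_7$ by
\cite{Mu1}, and $\M_7$ is stably rational by \cite{RO}.

By the no-name lemma, all generically free representations of a group have
stably birational quotients. These quotients are stably rational for $\PGL_4$
by Formanek \cite{Fo}, and for $\PO_6$ and $\PSp_6$ by Saltman \cite{Sa}.
The same holds for $\aut(\fsl_3)$ by Proposition \ref{Lie}, because
$\fsl_3^{\oplus2}$ is birational to the bundle $\E^{\oplus2}$ on $G(2,\fsl_3)$.

\subsection{The case of hypersurfaces}

\begin{lemma}\label{exchange}
Let $V,V'$ be representations of a group $\tilde{G}$. Suppose that a central
subgroup $Z$ acts on them by characters generating the same group, and that
$G=\tilde{G}/Z$ acts generically freely on $\proj V$ and $\proj V'$. Then
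$\proj V/G$ and $\proj V'/G$ are stably birational.
\end{lemma}

\begin{proof}
Some twist $V'\otimes\sheaf_{\proj V}(k)$ is $G$-linearized, and so is some
twist $V\otimes\sheaf_{\proj V'}(k')$. Apply the no-name lemma to both
projections of $\proj V\times\proj V'$.
\end{proof}

\begin{proposition}
The spaces $\F{1}{1}$, $\F{1}{2}$, $\F{1}{3}$, $\F{1}{12}$, $\F{1}{13}$ and
$\F{2}{6}$ are stably rational.
\end{proposition}

\begin{proof}
The first five are quotients $\proj V/G$ parametrizing, in this order, sextic
surfaces, quartic threefolds, cubic sections of a smooth quadric fourfold,
quartic surfaces and cubic threefolds. These actions are generically free
(\cite{Ma-Mo}, \cite{C-P-Z}).
For 1-12, $V$ is a representation of $\PGL_4$, and Formanek's theorem applies.
In the other four cases we use Lemma \ref{exchange}, with $V'$ a space of
square matrices under left multiplication.
For 1-2 and 1-13 take $\tilde{G}=\SL_5$ and $V'=\Mat_5$; then $\proj V'/G$ is
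a point.
For 1-3 take $\tilde{G}=\mathrm{O}_6$ and $V'=\Mat_6$; then $\proj V'/G$ is
the projective space of Gram matrices $q$.
For 1-1 take $\tilde{G}=\SL_4/\{\pm1\}=\SO_6$ and $V'=\Mat_6$; then
$\proj V'/G$ is the weighted hypersurface $\delta^2=\det q$. It is rational
because the equation is linear in $q_{11}$.

A general member of 2-6 is a divisor of bidegree $(2,2)$ in
$\proj^2\times\proj^2$. Let $V$ be the space of equations and
$G=(\PGL_3)^2\rtimes\Z/2$. Each of the two discriminants is a general plane
sextic (\cite{Be}), so a general stabilizer meets $(\PGL_3)^2$ trivially.
The involutions outside $(\PGL_3)^2$ form one conjugacy class of dimension
$8$. Each fixes a locus of dimension $20$ in $\proj V=\proj^{35}$. Hence the
action is generically free.
Let $\Mat_3$ be the space of forms of bidegree $(1,1)$. The bundle
$\Mat_3\otimes\sheaf_{\proj V}(-1)$ is $G$-linearized, and $\proj\Mat_3$ has an
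open orbit with stabilizer $\aut(\fsl_3)$. Therefore
$\F{2}{6}\times\proj^8\sim\proj V/\aut(\fsl_3)$. This group acts linearly on
$V$, so the quotient is stably rational.
\end{proof}

\subsection{The case of linear sections}

\begin{proposition}
The spaces $\F{1}{7}$ and $\F{2}{12}$ are stably rational.
\end{proposition}

\begin{proof}
The members are linear sections of $G(2,6)$ and of $\proj^3\times\proj^3$.
So the two spaces are quotients $G(k,V)/G$, where $(k,V,G)$ is
\begin{equation*}
(5,\ \wedge^2\C^6,\ \PGL_6)\qquad\text{or}\qquad
(3,\ \Mat_4,\ (\PGL_4)^2\rtimes\Z/2).
\end{equation*}
The first action is generically free by \cite{D-M}. For the second, the
determinant of a general net $\langle1,A,B\rangle$ is a general plane quartic.
An element of the stabilizer thus fixes the projective net pointwise. It
therefore gives an automorphism or anti-automorphism of the algebra $\Mat_4$
that fixes the generators $A$ and $B$. In the first case it is trivial. In the
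second it is an involution. But the pairs fixed by some involution depend on
at most $9+20<32$ parameters, so this case does not occur.

In both cases $\E\otimes\det\E$ is $G$-linearized. Moreover $\proj V$ has an
open orbit $G[v]$, whose stabilizer $H$ is $\PSp_6$ or
$\PGL_4\rtimes\Z/2\simeq\PO_6$. Apply the no-name lemma and the slice method to
the two projections of $\proj\E$, as in \cite[Lemma 4.1]{Ma2}. This gives
\begin{equation*}
\proj^{k-1}\times(G(k,V)/G)\sim G(k-1,V/\C v)/H.
\end{equation*}
The group $H$ acts linearly on $V/\C v$, and generically freely on the last
Grassmannian. Choosing bases of the subspaces, we see that the right side is
stably birational to $(V/\C v)^{\oplus(k-1)}/H$. This is stably rational by
Saltman's theorem, which completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
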